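\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\kk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Inverse scattering theory for the heat equation with a large perturbation of an arbitrary bounded one-dimensional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scattering theory of the heat operator is constructed for potentials $u_1(x_1)+u_2(x_1,x_2)$, where $u_1$ is any smooth bounded real function and the real decaying perturbation $u_2$ has any size. A maximum principle shows that the integral equation for the Jost solutions has no exceptional points. When $u_2$ decays exponentially in $x_1$, or $u_1$ is short range and $u_2$ has power decay, we also find the singularity of the spectral data at every eigenvalue of the background. In these cases the potential is recovered from a linear d-bar problem, which is proved to have exactly one solution.
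\end{abstract}

\section{Introduction}

The heat operator
\begin{equation}
\LL=-\partial_{x_2}+\partial_{x_1}^2-u(x),\qquad x=(x_1,x_2),
\end{equation}
is the Lax operator of the KPII equation
\begin{equation}
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=-3u_{x_2x_2}.
\end{equation}
Every solution of KdV, whether solitonic, steplike or oscillating, solves this equation as well. One therefore needs a scattering theory for potentials
\begin{equation}\label{pot}
u(x)=u_1(x_1)+u_2(x)
\end{equation}
with a general background $u_1$ and a decaying perturbation $u_2$.

For $u_1=0$ the theory was introduced in \cite{ABF} and justified for small potentials in \cite{Wi}. Grinevich \cite{Gr97} proved that the transform of a large real exponentially decaying potential is nonsingular, and Chen \cite{Chen} recently treated large and rough localized data. Both works allow the basic integral equation to have exceptional points and work around them. Finite-gap backgrounds were studied in \cite{Gr94}, where the inverse problem is solved without smallness.

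Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP} took for $u_1$ one soliton. Assuming a small norm condition and the solvability of their integral equations, they found the singularities of the Jost solutions and spectral data, and formulated the inverse problem. Potentials that do not decay along a line were also considered in \cite{VA}. The construction of \cite{BPPP} was extended to multisoliton backgrounds in \cite{BPP}, again with solvability as an assumption. Wu \cite{Wu} made the direct and inverse theory rigorous for small perturbations of line solitons and of totally positive multisolitons.

Here we drop both the smallness of $u_2$ and the special form of $u_1$. Throughout, $u_1$ and $u_2$ are real and smooth, $u_1$ is bounded, and for some $0<\sigma\le1$
\begin{equation}\label{dec}
|u_2(x)|\le C\rho(x),\qquad \rho(x)=[(1+|x_1|)(1+|x_2|)]^{-1-\sigma}.
\end{equation}
Nothing is assumed about the spectrum of $H=-\partial_{x_1}^2+u_1$. Under \eqref{dec} alone we prove that the Jost solutions exist and are unique for all nonreal values of the spectral parameter (Theorem~\ref{T1}). To reach the real axis we require one of two conditions:
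\begin{itemize}
\item[(A)] $|u_2|\le Ce^{-\beta|x_1|}\rho$ for some $\beta>0$ with $\beta\ge19\sup|u_1|^{1/2}$;
\item[(B)] $\int(1+x_1^2)|u_1|\,dx_1<\infty$ and $|u_2|\le C(1+|x_1|)^{-2}\rho$.
\end{itemize}
Case (A) admits every bounded background. Case (B) contains the setting of \cite{BPPP}. The constant $C$ is arbitrary in all three conditions. In both cases the singularity discovered in \cite{BPPP} describes the spectral data at every eigenvalue of $H$, isolated or not (Theorem~\ref{T2}). Our main result is that the Weyl functions of $H$ and the d-bar data determine $u$ through a uniquely solvable linear problem (Theorem~\ref{T3}).

Sec.~2 gives the maximum principle that replaces the small norm condition. In Sec.~3 the Green's functions of the background are constructed and estimated. The perturbed integral equations are solved in Sec.~4. Sec.~5 treats the behavior on the real axis and the Inverse problem, and the Conclusion lists what remains open. The letters $C$ and $\gamma$ denote positive constants that may change from line to line.

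\section{A maximum principle and the extended resolvent}

In this section $u$ is any smooth bounded real function on the plane, and $\LL^{\rm d}=\partial_{x_2}+\partial_{x_1}^2-u$ is the dual operator. We use two known facts on solutions of $\LL\phi=0$, which hold also for $\LL^{\rm d}$. First, solutions are smooth and obey the interior estimate \cite{LSU}
\begin{equation}\label{int}
|\phi(x)|+|\phi_{x_1}(x)|\le C\int_{|x'-x|<1}|\phi(x')|\,dx'.
\end{equation}
Second, a real solution $\phi\not\equiv0$ of at most exponential growth has only isolated zeros on each line $x_2={\rm const}$ \cite[Theorem A]{An}.

Let $\phi,\psi$ be real, with $\LL\phi=0$ and $\LL^{\rm d}\psi=0$. Then
\begin{equation}
d\omega=\phi\psi\,dx_1+(\phi_{x_1}\psi-\phi\psi_{x_1})\,dx_2
\end{equation}
is a closed form. Its primitive is the squared eigenfunction potential (see, e.g., \cite{Oe}). We claim that on every closed disc or rectangle $\mathcal B$
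\begin{equation}\label{max}
\max_{\mathcal B}\omega=\max_{\partial\mathcal B}\omega,\qquad \min_{\mathcal B}\omega=\min_{\partial\mathcal B}\omega.
\end{equation}
At a critical point of $\omega$ both $\phi_{x_1}\psi$ and $\phi\psi_{x_1}$ vanish, and hence so does $\omega_{x_1x_1}$. At a local extremum the third $x_1$-derivative must then vanish too. So at such a point the orders of the zeros of $\phi$ and $\psi$ in $x_1$ add up to at least three. We remove these points by a small change of the solutions.

Take positive solutions $\phi_0,\psi_0$ near $\mathcal B$, obtained from Cauchy problems with data $1$. Put $\chi=\phi/\phi_0$ and $\chi^*=\psi/\psi_0$. Then
\[
\chi_{x_2}=\chi_{x_1x_1}+2(\log\phi_0)_{x_1}\chi_{x_1}.
\]
Let $\varepsilon$ be a regular value of $\chi$. At a point where $\chi=\varepsilon$ and $\chi_{x_1}=0$ we have $\chi_{x_1x_1}=\chi_{x_2}\ne0$. The zero of $\chi-\varepsilon$ is thus exactly double. The Jacobian of $(\chi,\chi_{x_1})$ there is $-\chi_{x_1x_1}^2\ne0$, so $\mathcal B$ contains finitely many such points. By the theorems of Sard and Fubini, the compact set
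\[
\{(\chi(x),\chi^*(x)):\ x\in\mathcal B,\ \chi_{x_1}(x)=0\}
\]
has measure zero. The same holds with $\chi^*_{x_1}=0$ in place of $\chi_{x_1}=0$.

Choose small regular values $\varepsilon,\varepsilon^*$ of $\chi,\chi^*$ such that $(\varepsilon,\varepsilon^*)$ lies in neither set. For the solutions $\phi-\varepsilon\phi_0$ and $\psi-\varepsilon^*\psi_0$ the orders add up to at most two everywhere in $\mathcal B$. Their potential has no interior extremum, and the limit $\varepsilon,\varepsilon^*\to0$ gives \eqref{max}.

Suppose now that $\oint|d\omega|\to0$ along the boundaries of discs or rectangles that exhaust the plane. By \eqref{max}, $\omega$ is constant, so $\phi\psi\equiv0$. For solutions of at most exponential growth this forces $\phi\equiv0$ or $\psi\equiv0$. Suitable discs exist if $\nabla\omega\in L^2$, because
\[
\int_1^\infty\Bigl(\oint_{|x|=l}|d\omega|\Bigr)^2\frac{dl}{l}\le2\pi\|\nabla\omega\|_{L^2}^2 .
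\]
Let $P>0$ have a Lipschitz logarithm. If $\phi/P$ and $P\psi$ belong to $L^4$, then by \eqref{int} so do $\phi_{x_1}/P$ and $P\psi_{x_1}$. Hence $\nabla\omega\in L^2$, and we have proved the following.

\begin{proposition}\label{P1}
Let $\phi,\psi$ be real solutions of $\LL\phi=0$, $\LL^{\rm d}\psi=0$ of at most exponential growth. Assume that $\oint|d\omega|\to0$ along an exhaustion of the plane by discs or rectangles; this is so if $\phi/P,\,P\psi\in L^4(\R^2)$. Then $\phi\equiv0$ or $\psi\equiv0$.
\end{proposition}

This resembles Coburn's lemma for Toeplitz operators \cite{Co}. That sign properties of parabolic equations restrict homogeneous solutions was observed by Grinevich \cite{Gr97}, who counted the nodal domains of a single solution. Using the pair $\phi,\psi$ makes asymptotic expansions unnecessary.

A first consequence concerns the extended operator $L(q)=e^{-qx}\LL e^{qx}$, $q\in\R^2$, of \cite{BPPP}. \emph{For any smooth bounded real potential on the plane, the set of $q$ at which $L(q)$ has a bounded inverse on $L^2$ is unchanged by a smooth real perturbation that tends to zero at infinity.} Indeed, such a perturbation is relatively compact, so the perturbed operator has index zero. If it were not invertible, it and its adjoint would have real null vectors in $L^2$. These lie in $L^4$ by \eqref{int}, contrary to Proposition~\ref{P1} with $P=e^{qx}$.

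The integral equations will be treated in the following spaces. Let $U_2$ be multiplication by $u_2$, and let $w(x_1)\ge1$ satisfy $w^2|u_2|\le C\rho$. For a weight $P(x)>0$ let $X_P$ consist of the functions $\phi$ with $\phi/(wP)\in L^2(\rho\,dx)$. For a real kernel $G$ put
\begin{gather}
\widetilde G(x,x')=\frac{G(x,x')P(x')}{w(x_1)w(x_1')P(x)},\\
\|G\|_P^2=\sup_x\int|\widetilde G|^2\rho(x')\,dx'+\sup_{x'}\int|\widetilde G|^2\rho(x)\,dx .
\end{gather}
If $\|G\|_P<\infty$, then $GU_2$ is a Hilbert--Schmidt operator in $X_P$, and
\begin{equation}\label{pw}
|(GU_2\phi)(x)|\le C\|G\|_P\|\phi\|_{X_P}\,w(x_1)P(x).
\end{equation}
The same is true of $\psi\mapsto\psi U_2G$ in $X_{1/P}$. By the Fredholm alternative, either both equations $\phi=GU_2\phi$ and $\psi=\psi U_2G$ have nonzero real solutions, or neither has.

We say that kernels converge \emph{in the mean} if the normalized kernels $\widetilde G$ converge in $L^2(\rho\otimes\rho)$, and in $L^2(\rho)$ for each fixed $x$ or $x'$. If the limit of $I-GU_2$ is invertible, the inverses then converge in norm. By \eqref{pw}, solutions of the integral equations converge pointwise when their free terms do so boundedly.

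\section{The one-dimensional background}

By a scaling $(x_1,x_2)\to(ax_1,a^2x_2)$ we may assume $|u_1|\le1/10$, and also $\beta=6$ in case (A). The spectral parameter is
\[
E=\mu+i\eta=k^2,\qquad \kappa=\im k\ge0,\qquad \kk=1+|k|,
\]
with $E$ in the upper half-plane $\C_+$. We write $k',\kappa'$ for the same quantities at $E'=\mu+i\tau$.

We recall the basic objects of Weyl theory \cite{Te}. Let $s(y,y',E)$ solve $Hs=Es$ with $s=0$, $\partial_ys=1$ at $y=y'$. Let $c(y,E)$ be the solution with $c=1$, $\partial_yc=0$ at $y=0$. The Weyl solutions
\begin{equation}
f_\pm(y,E)=c(y,E)\pm m_\pm(E)s(y,0,E)
\end{equation}
are square integrable at $\pm\infty$. The functions $m_\pm(y,E)=\pm\partial_y\log f_\pm$ are Herglotz, i.e.\ they map $\C_+$ holomorphically into itself, and $m_\pm(E)=m_\pm(0,E)$. The kernel of $(H-E)^{-1}$ is
\begin{equation}
R(y,y',E)=gf_+(y_>)f_-(y_<)=\int\frac{d\Sigma_{y,y'}(\nu)}{\nu-E},\qquad g=\frac{-1}{m_++m_-},
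\end{equation}
where $y_>$ and $y_<$ are the larger and the smaller of $y,y'$. The spectral measures obey $2|\Sigma_{y,y'}|\le\Sigma_{y,y}+\Sigma_{y',y'}$, and $R(y,y,E)=-1/(m_+(y)+m_-(y))$.

We need an estimate of Atkinson's type \cite{At} in the region $\Delta=2|k|\kappa\ge1$. This region contains all points with $\eta\ge1$ or $\mu\le-1$. There the equation
\[
p_+(y)=-\frac1{2ik}\int_y^\infty e^{2ik(z-y)}u_1(z)(1-p_+(z))^2\,dz
\]
is a contraction in the ball $\sup|p_+|\le1/10$, and its solution obeys $|p_+|\le1/(10\Delta)$. Differentiation shows that
\[
(1-p_+(y))\exp\int_0^y\Bigl(ik+\frac{u_1(1-p_+)}{2ik}\Bigr)dz
\]
solves $Hf=Ef$, and it decays at $+\infty$. The other sign is treated by reflection. Thus for $\Delta\ge1$
\begin{equation}\label{atk}
m_\pm(y,E)=ik\frac{1+p_\pm}{1-p_\pm},\qquad f_\pm(y,E)=\frac{1-p_\pm(y)}{1-p_\pm(0)}\,e^{\pm iky+\vartheta_\pm(y)},
\end{equation}
where $\vartheta_\pm(0)=0$ and $|\partial_y\vartheta_\pm|\le1/(18|k|)\le1/10$. By \eqref{atk} at $E=2i$ and the Schwarz--Pick lemma, when $E$ ranges over a compact subset of $\C_+$, the values $m_\pm(y,E)$ stay in a compact subset of $\C_+$ independent of $y$. On such sets $|R(y,y,E)|\asymp1$.

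Let $\LL_1=-\partial_{x_2}-H$. Its Jost solutions and dual Jost solutions are
\begin{equation}
\Phi_{1,\pm}(x,E)=e^{-Ex_2}f_\pm(x_1,E),\qquad \Psi_{1,\pm}(x,E)=g\,e^{Ex_2}f_\mp(x_1,E).
\end{equation}
Below $y=x_1$, $y'=x_1'$, $\xi=y-y'$ and $t=x_2-x_2'$. Besides $R$, the operator $H-E$ has the Volterra Green's functions
\begin{equation}\label{V}
V_\pm(y,y',E)=R-gf_\pm(y)f_\mp(y')=\pm\theta(\mp\xi)\,s(y,y',E),
\end{equation}
where $\theta$ is the Heaviside function. They are entire in $E$. We define
\begin{equation}\label{G1}
G_{1,\pm}(x,x',E)=-\frac1{2\pi}\int d\tau\,e^{-E't}N_\pm,\qquad
N_\pm=\begin{cases}V_\pm(y,y',E'),&|\tau|<\eta,\\ R(y,y',E'),&|\tau|>\eta.\end{cases}
\end{equation}
These kernels are real and are Green's functions of $\LL_1$ in $x$ and of $\LL_1^{\rm d}$ in $x'$. For $\xi\ne0$,
\[
G_{1,\pm}=-\frac1\pi\im\Bigl[\int_\mu^Ee^{-E't}V_\pm\,dE'+\int_E^{\mu+i\infty}e^{-E't}R\,dE'\Bigr].
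\]
By Cauchy's theorem the two outer endpoints can be kept fixed as $E$ varies. Hence \eqref{V} gives
\begin{equation}\label{dG}
dG_{1,\pm}=\frac1\pi\im\bigl(\Phi_{1,\pm}\otimes\Psi_{1,\pm}\,dE\bigr),\qquad
\frac{\partial G_{1,\pm}}{\partial\bar E}=\frac i{2\pi}\overline{\Phi_{1,\pm}}\otimes\overline{\Psi_{1,\pm}}.
\end{equation}
For one soliton \eqref{G1} is the Green's function of \cite{BPPP}. The two copies of $\C_+$ then correspond to two opposite quadrants of their $k$-plane.

Our first estimate holds uniformly for $E$ in a compact subset of $\C_+$:
\begin{equation}\label{N}
|N_\pm|\le C\left|\frac{f_\pm(y,E)}{f_\pm(y',E)}\right|(1+|\tau|)^{-1/2}\exp\bigl(-\gamma\bigl|\sqrt{|\tau|}-\sqrt\eta\,\bigr|\,|\xi|\bigr).
\end{equation}
It suffices to take the upper sign and $\tau\ge0$. Let $s$ and $s'$ be the values of $s(\cdot,y_<,E')$ and of its derivative at $y_>$, and put
\[
b(E')=s'-is,\qquad Q(E')=|f_+(y_<,E')/f_+(y_>,E')|.
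\]
Since $\im(s'\bar s)=-\tau\int_{y_<}^{y_>}|s|^2\le0$, we have $|b|^2\ge|s|^2+|s'|^2>0$ for $\tau\ge0$. So $b$ is an entire function of order at most $1/2$ with all zeros in the lower half-plane. By its Hadamard product, $\partial_\tau\log|b|$ is a nonnegative harmonic function in $\C_+$.

The Wronskian of $f_+$ and $s$ is constant, whence $Q=|s'-m_+(y_>)s|$. As $\im(-s'/s)\ge0$, it follows that $Q\asymp|b|$ on compact subsets of $\C_+$, uniformly in $y,y'$. Now \eqref{atk} gives
\[
\log|b(8i)/b(2i)|\ge\tfrac45|\xi|-C.
\]
By Harnack's inequality, $\partial_\tau\log|b|\ge\gamma|\xi|-C$ on compact subsets of $\C_+$. Integrating in $\tau$, we get for any fixed $\tau_0$
\begin{align*}
|s|\le|b(E')|&\le CQ(E)e^{-\gamma(\eta-\tau)|\xi|},&&0\le\tau\le\eta,\\
|R(y,y',E')|=\frac{|R(y_<,y_<,E')|}{Q(E')}&\le\frac{C}{Q(E)}e^{-\gamma(\tau-\eta)|\xi|},&&\eta\le\tau\le\tau_0.
\end{align*}
For $\tau\ge\tau_0$ we use $|R|\le C|k'|^{-1}e^{-(\kappa'-1/10)|\xi|}$, which follows from \eqref{atk}, together with $Q(E)\le e^{C|\xi|}$. For large $\tau_0$ this yields $|R|\le CQ(E)^{-1}\tau^{-1/2}e^{-\gamma\sqrt\tau|\xi|}$.

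The ratio in \eqref{N} equals $Q(E)$ on the support of $V_+$ and $1/Q(E)$ elsewhere. Moreover $Q(E)\ge\gamma$, because $|f_+|^2\im m_+(y)=\eta\int_y^\infty|f_+|^2$ decreases in $y$. This proves \eqref{N}.

Take $w=1$ and $P=|\Phi_{1,\pm}|$, so that $|\Psi_{1,\pm}|\asymp1/P$. The Plancherel and Hausdorff--Young theorems turn \eqref{N} into
\begin{equation}\label{L4}
\|\widetilde G_{1,\pm}\|_{L^2(dt)}^2+\|\widetilde G_{1,\pm}\|_{L^4(dt)}\le C|\xi|^{-3/4}.
\end{equation}
In particular $\|G_{1,\pm}\|_P$ is finite. By dominated convergence in $\tau$, the kernel is continuous in the mean in $E\in\C_+$.

Near the real axis and at infinity we use cruder weights. For the rest of this section let
\[
w=e^{3|y|}\ \text{ in case (A)},\qquad w=1+|y|\ \text{ in case (B)},
\]
so that $w^2|u_2|\le C\rho$. Write $w'=w(y')$ and $n_\pm=1+|m_\pm(E)|/\kk$. Then
\begin{equation}\label{H}
|f_\pm|\le Cn_\pm we^{\mp\kappa y},\qquad |c|\le Cwe^{\kappa|y|},\qquad |s|\le C\kk^{-1}ww'e^{\kappa|\xi|}.
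\end{equation}
The last two bounds hold for all complex $E$.

In case (A), Gronwall's inequality bounds the growth of solutions by $e^{(\kappa+1.1)|\xi|}$. This gives the last two bounds. It also gives the first one for $\Delta\le1$, where $2\kappa+1.1<3$. For $\Delta\ge1$ the first bound is contained in \eqref{atk}.

In case (B) we use the following facts \cite{DT}. The one-dimensional Jost solutions $h_\pm(y,k)e^{\pm iky}$ and their derivatives are continuous in $\im k\ge0$. One has $h_\pm\to1$ as $k\to\infty$, and $|h_\pm|\le C\min(w,1+1/|k|)$. Furthermore
\begin{equation}\label{RT}
R=\frac{iT(k)}{2k}\,h_+(y_>)h_-(y_<)\,e^{ik|\xi|},
\end{equation}
where $T$ has finitely many simple poles, at negative eigenvalues, and is bounded away from them. By continuity $n_\pm|h_\pm(0,k)|\ge\gamma$, and the first bound in \eqref{H} follows. For $|k|\ge1$ the other two are Gronwall's inequality. For $|k|\le1$, the Volterra equations majorize $e^{-\kappa|y|}|c|$ and $e^{-\kappa|\xi|}|s|$ by zero energy solutions for the potential $|u_1|$, and these grow at most linearly in each variable.

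We also need the quantity $\Lambda=|g|n_+n_-$. It satisfies
\begin{equation}\label{Lam}
\Lambda\le\frac C{|k|}\quad(\Delta\ge1);\qquad
\Lambda\le\frac C\eta,\quad\int_n^{n+1}\Lambda\,d\mu\le C\log\frac2\eta\quad(\eta\le1),
\end{equation}
uniformly in $n\in\mathbb Z$. The first bound follows from \eqref{atk}. For the others, note that $g$ and $\tilde g=-gm_+m_-$ are Herglotz functions. The numbers $gm_\pm$ have sum $-1$ and product $-g\tilde g$, so $\Lambda\le C(1+|g|+\kk^{-2}|\tilde g|)$. It remains to use the integral representations of $g$ and $\tilde g$ centered at $n+i$, where \eqref{atk} bounds their values.

Let $S(E)$ be the part of \eqref{G1} with $|\tau|>\eta$. It is real and is the same for both signs. Introduce the weights
\[
P_0=e^{-\mu x_2},\qquad P_\pm=e^{-\mu x_2\mp\kappa x_1},\qquad P_*=e^{-\mu x_2+\kappa|x_1|}.
\]
We claim that in all of $\C_+$, with $P$ any of these weights,
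\begin{equation}\label{small}
\|G_{1,\pm}\|_{P_\pm}+\|S\|_P\le C\kk^{-1/8},\qquad |G_{1,\pm}-S|\le C\eta\,ww'\frac{P_\pm(x)}{P_\pm(x')}.
\end{equation}
The second inequality is immediate from \eqref{H}, since $\kappa'\le\kappa$ for $|\tau|\le\eta$. Also by \eqref{H} and \eqref{Lam},
\begin{equation}\label{Rb}
|R(y,y',E')|\le C\langle k'\rangle^{-1}ww'e^{-\kappa'|\xi|}\qquad\text{if }|\tau|\ge1\text{ or }\mu\le-1 .
\end{equation}
So, apart from the range $\eta<|\tau|<1$, the normalized integrands are bounded by $C\langle k'\rangle^{-1}e^{-|\kappa'-\kappa||\xi|}$.

Let $\kappa_0$ be the value of $\kappa'$ at $\tau=0$. On the line $\re E'=\mu$, $\tau>0$, we have
\[
d\tau=\frac{2|k'|^2}{\re k'}\,d\kappa',\qquad (\re k')^2\ge\tfrac12(\kappa'-\kappa_0)|k'|,\qquad \kk\le\langle k'\rangle(1+2|\kappa'-\kappa|).
\]
Therefore
\begin{align*}
\int_0^\infty\frac{e^{-2|\kappa'-\kappa||\xi|}}{\langle k'\rangle^2}\,d\tau
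&\le\frac C{\kk^{1/4}}\int_{\kappa_0}^\infty\frac{(1+|\kappa'-\kappa|)^{1/4}}{(\kappa'-\kappa_0)^{1/2}}\,e^{-2|\kappa'-\kappa||\xi|}\,d\kappa'\\
&\le C\kk^{-1/4}(1+|\xi|^{-3/4}).
\end{align*}
By Plancherel's theorem these parts obey \eqref{small}. For the remaining part we show that
\begin{equation}\label{mid}
\Bigl|\int_{\eta<|\tau|<1}e^{-i\tau t}R(y,y',E')\,d\tau\Bigr|\le C\kk^{-1/2}ww'e^{-\kappa|\xi|}.
\end{equation}
For $\mu\le-1$ this follows from \eqref{Rb}, so let $\mu\ge-1$. The function
\[
j(a)=\int_{\eta<|\tau|<1}\frac{e^{-i\tau t}}{a-i\tau}\,d\tau=2\int_\eta^1\frac{a\cos\tau t+\tau\sin\tau t}{a^2+\tau^2}\,d\tau
\]
satisfies $|j(a)|\le C/(1+|a|)$ uniformly in $\eta$ and $t$. For the sine term one uses the second mean value theorem with the monotone factor $\tau^2/(a^2+\tau^2)$.

The integral in \eqref{mid} equals $\int j(\nu-\mu)\,d\Sigma_{y,y'}(\nu)$, and
\[
\Sigma_{y,y}([n,n+1])\le2\im R(y,y,n+i)\le C(1+|n|)^{-1/2}.
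\]
Hence the integral is $O(\kk^{-1/2})$. In case (A) this proves \eqref{mid}, because $\kappa<3$ and so $ww'e^{-\kappa|\xi|}\ge1$.

In case (B), when $\mu$ is away from the eigenvalues, \eqref{mid} follows by integrating the modulus of \eqref{RT}. Near an eigenvalue $\mu_0$, \eqref{RT} and Cauchy's estimate give
\[
Re^{-ik'|\xi|}=\frac{R_0(y,y')}{\mu_0-E'}+O(1)
\]
with $R_0$ real and bounded. Also $|e^{ik'|\xi|}-e^{-\kappa|\xi|}|\le C\tau|\xi|e^{-\kappa|\xi|}$ for $\eta<\tau<1$. So the integral is $e^{-\kappa|\xi|}[R_0\,j(\mu_0-\mu)+O(1+|\xi|)]$. This completes the proof of \eqref{mid} and \eqref{small}.

The same majorants give continuity in the mean in $\C_+$ for the crude weights. They also give the boundary values. Let $E\to\mu_0\in\R$ with $\arg(E-\mu_0)\to\alpha\in[0,\pi]$. If $\mu_0$ is an eigenvalue, it is simple; denote its real normalized eigenfunction by $v$. Otherwise let $v=0$. Put
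\[
\varphi=e^{-\mu_0x_2}v(x_1),\qquad \varphi^*=e^{\mu_0x_2}v(x_1).
\]
By the spectral theorem, $e^{\mu t}S$ is the function of $a=H-\mu$ given by
\[
e^{-at}[\theta(-a)-\theta(t)]+\frac1{2\pi}\int_{-\eta}^\eta\frac{e^{-i\tau t}}{a-i\tau}\,d\tau .
\]
At a spectral point $\nu\ne\mu_0$ the integral tends to zero. At $\nu=\mu_0$ it equals $\pi^{-1}\arctan(\eta/a)+o(1)$, and the whole expression tends to $1-\alpha/\pi-\theta(t)$. Dominated convergence in $\nu$ and $\tau$ now shows that $S$ and $G_{1,\pm}$ converge in the mean to
\begin{equation}\label{Gam}
\Gamma^\alpha=e^{-tH}[\Pi-\theta(t)]-\frac\alpha\pi\,\varphi\otimes\varphi^*,
\end{equation}
where $\Pi$ is the spectral projection of $H$ onto $(-\infty,\mu_0]$. The norms $\|\Gamma^\alpha\|_P$ are finite for all four weights.

\section{Jost solutions of the perturbed operator}

Following \cite{BPPP}, we define the Jost solutions and their duals by
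\begin{equation}\label{IE}
\Phi_\pm=\Phi_{1,\pm}+G_{1,\pm}U_2\Phi_\pm,\qquad \Psi_\pm=\Psi_{1,\pm}+\Psi_\pm U_2G_{1,\pm},
\end{equation}
and the spectral data by
\begin{equation}\label{r}
r_\pm(E)=\frac i{2\pi}\int\overline{\Psi_{1,\pm}(x,E)}\,u_2(x)\,\Phi_\pm(x,E)\,dx .
\end{equation}

Assume at first only \eqref{dec}, and take $w=1$, $P=|\Phi_{1,\pm}|$. Suppose that $I-G_{1,\pm}U_2$ is not invertible in $X_P$. Then there are nonzero real $\phi=G_{1,\pm}U_2\phi$ and $\psi=\psi U_2G_{1,\pm}$. They solve $\LL\phi=0$ and $\LL^{\rm d}\psi=0$, and by \eqref{pw} the functions $\phi/P$ and $P\psi$ are bounded. From \eqref{L4},
\[
\|(\phi/P)(x_1,\cdot)\|_{L^4}\le C\int|x_1-x_1'|^{-3/4}(1+|x_1'|)^{-1-\sigma}dx_1' .
\]
The right side is in $L^4(dx_1)$, since $|\xi|^{-3/4}\in L^1+L^4$. Thus $\phi/P\in L^4(\R^2)$, and likewise $P\psi\in L^4(\R^2)$. This contradicts Proposition~\ref{P1}. So \eqref{IE} is uniquely solvable, and the solutions are continuous in $E$.

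If $u_2$ has compact support, \eqref{dG} allows us to differentiate \eqref{IE} in $\bar E$. The derivative of $\Phi_\pm$ solves the same integral equation with free term $r_\pm\overline{\Phi_{1,\pm}}$. Since $G_{1,\pm}U_2$ is real, this derivative equals $r_\pm\overline{\Phi_\pm}$. For $\Psi_\pm$ the coefficient is
\[
\frac i{2\pi}\int\Psi_\pm u_2\overline{\Phi_{1,\pm}}\,dx=\frac i{2\pi}\int\Psi_{1,\pm}u_2\overline{\Phi_\pm}\,dx=-\bar r_\pm .
\]
A general $u_2$ is approximated by smooth truncations. The operators then converge in Hilbert--Schmidt norm, locally uniformly in $E$, so the equations persist in the sense of distributions. We collect these facts.

\begin{theorem}\label{T1}
Let $u_1$ be bounded and let $u_2$ obey \eqref{dec}. For every $E\in\C_+$ the equations \eqref{IE} have unique solutions with $\Phi_\pm/\Phi_{1,\pm}$ and $\Psi_\pm/\Psi_{1,\pm}$ bounded in $x$. These solutions and $r_\pm$ are continuous in $E$, and
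\begin{equation}\label{dbar}
\frac{\partial\Phi_\pm}{\partial\bar E}=r_\pm\overline{\Phi_\pm},\qquad \frac{\partial\Psi_\pm}{\partial\bar E}=-\bar r_\pm\overline{\Psi_\pm}.
\end{equation}
\end{theorem}

From now on we assume (A) or (B) and use the corresponding $w$. For $E\in\C_+$ the operator $I-G_{1,\pm}U_2$ is invertible in $X_{P_\pm}$ as well. Indeed, \eqref{H} and $|R(y,y,E)|\ge\gamma$ imply $P_\pm/w\le C|\Phi_{1,\pm}|$. A null vector in $X_{P_\pm}$ therefore obeys $|u_2\phi|\le C\rho|\Phi_{1,\pm}|$. By \eqref{L4} it is $O(|\Phi_{1,\pm}|)$, and so it vanishes.

We next invert $I-\Gamma^\alpha U_2$ at a real point $\mu_0$, first in $X_{P_0}$ and for $\alpha=0$. Suppose that $\phi$ and $\psi$ are nonzero real null vectors of this operator and of its transpose. By \eqref{pw}, $F=e^{\mu_0x_2}u_2\phi$ is bounded by $C\rho$, so it belongs to $L^1(dx_2;L^2(dx_1))$. We have
\[
e^{\mu_0x_2}\phi(\cdot,x_2)=\int e^{-t(H-\mu_0)}[\Pi-\theta(t)]F(\cdot,x_2')\,dx_2' .
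\]
The operators under the integral have norm at most $1$ and tend strongly to zero as $t\to+\infty$. Hence the left side is bounded in $L^2(dx_1)$ and tends to zero as $x_2\to+\infty$. In the same way $e^{-\mu_0x_2}\psi$ is bounded in $L^2(dx_1)$ and tends to zero as $x_2\to-\infty$. So
\[
\int|\phi\psi|\,dx_1\to0\qquad\text{as }x_2\to\pm\infty .
\]
By \eqref{int}, $\phi$, $\psi$ and their $x_1$-derivatives tend to zero as $|x_1|\to\infty$, uniformly on bounded intervals of $x_2$. Thus $\oint|d\omega|\to0$ on suitable rectangles, contrary to Proposition~\ref{P1}.

For $\alpha=\pi$ the projection $\Pi$ is replaced by the projection onto $(-\infty,\mu_0)$. The argument is the same, with the two ends of the $x_2$-axis exchanged.

We can now define
\begin{equation}\label{lam}
\phi=(I-\Gamma^0U_2)^{-1}\varphi,\qquad \lambda=\int\varphi^*u_2\,\phi\,dx .
\end{equation}
As $\Gamma^\alpha-\Gamma^0$ has rank at most one, $I-\Gamma^\alpha U_2$ is invertible exactly when $\pi+\lambda\alpha\ne0$, and then
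\begin{equation}\label{rank}
(I-\Gamma^\alpha U_2)^{-1}\varphi=\frac{\pi\phi}{\pi+\lambda\alpha}.
\end{equation}
The case $\alpha=\pi$ shows that $1+\lambda\ne0$ for every admissible perturbation. As in \cite{BPPP}, multiply $u_2$ by a coupling constant running from $0$ to $1$. By what we have proved, $\lambda$ stays finite and continuous along the way, so
\begin{equation}\label{pos}
1+\lambda>0 .
\end{equation}
Consequently $I-\Gamma^\alpha U_2$ is invertible in $X_{P_0}$ for all $\alpha\in[0,\pi]$.

It is also invertible in $X_{P_*}$. Otherwise the transpose would have a null vector in $X_{1/P_*}\subset X_{1/P_0}$, which is impossible. Since $X_{P_\pm}\subset X_{P_*}$, it is invertible in $X_{P_\pm}$ too.

Every sequence in $\C_+$ has a subsequence that tends to infinity, to a point of $\C_+$, or to a real point with a limiting angle $\alpha$. By \eqref{small} and the convergence in the mean, the operators $(I-G_{1,\pm}U_2)^{-1}$ are therefore bounded in $X_{P_\pm}$ uniformly in $\C_+$. For the same reason $(I-SU_2)^{-1}$ is uniformly bounded in $X_{P_*}$ for $0<\eta<\eta_0$, if $\eta_0$ is small.

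These statements carry over to the duals, because $\Psi_\pm(x_1,-x_2)/g$ is the solution $\Phi_\mp$ for the perturbation $u_2(x_1,-x_2)$. With \eqref{H} and \eqref{pw} we obtain, in all of $\C_+$,
\begin{equation}\label{bd}
|\Phi_\pm|\le Cn_\pm wP_\pm,\qquad |\Psi_\pm|\le C|g|n_\mp\frac w{P_\pm},\qquad |r_\pm|\le C\Lambda .
\end{equation}
Moreover $\Phi_\pm-\Phi_{1,\pm}=O(\kk^{-1/8}n_\pm wP_\pm)$. Together with \eqref{atk} this gives, for fixed $x$,
\begin{equation}\label{norm}
e^{Ex_2\mp ikx_1}\Phi_\pm(x,E)\to1\qquad\text{as }E\to\infty,\quad\arg E\ge\pi/4 .
\end{equation}
On the half-line $E<-1$ the free terms and the limiting kernels are real. So $\Phi_\pm$ and $\Psi_\pm$ extend continuously to it, with real values.

\section{Behavior on the real axis and the Inverse problem}

Let $\mu_0$ be an eigenvalue of $H$, and suppose that $v(0)\ne0$. A shift of the origin arranges this for all eigenvalues at once, since they are countable. As $E\to\mu_0$ nontangentially,
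\[
(\mu_0-E)R(y,y',E)\to v(y)v(y').
\]
For $\pm y\ge0$ we have $f_\pm(y)=R(y,0,E)/g$ and $g=R(0,0,E)$. Hence $(\mu_0-E)g\to v(0)^2$, the functions $m_\pm$ have finite limits, and $f_\pm\to v/v(0)$.

We may therefore pass to the limit in \eqref{IE}, using \eqref{Gam}. The limiting equation is uniquely solvable in $X_{P_*}$, so its solution is given by \eqref{rank}. The limit in \eqref{r} then follows by dominated convergence from \eqref{H} and \eqref{bd}.

\begin{theorem}\label{T2}
Assume \textup{(A)} or \textup{(B)}. Let $\mu_0$ be any eigenvalue of $H$, with $v(0)\ne0$, and define $\phi$ and $\lambda$ by \eqref{lam}. Then $1+\lambda>0$. If $E\to\mu_0$ with $\arg(E-\mu_0)\to\alpha\in(0,\pi)$, then
\begin{equation}\label{sing}
\Phi_\pm(x,E)\to\frac{\pi\phi(x)}{v(0)(\pi+\lambda\alpha)},\qquad (\mu_0-\bar E)\,r_\pm(E)\to\frac{i\lambda}{2(\pi+\lambda\alpha)}.
\end{equation}
\end{theorem}

For one soliton, $\pi+\lambda\alpha$ is the function $A(k)$ of \cite{BPPP} up to $o(1)$, and \eqref{sing} is their singularity in our normalization.

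To close the system \eqref{dbar} we must relate the two signs along the whole real axis. The functions $m_\pm$ may be very irregular there, so we derive an asymptotic relation that needs no boundary values. Fix $\mu_1\in\R$, and let $\mu\ge\mu_1$, $0<\eta<\eta_0$. In this half-strip $\kappa$ is bounded. By \eqref{small} and \eqref{bd},
\begin{equation}\label{S}
(I-SU_2)\Phi_\pm=e^{-Ex_2}\bigl(c(x_1,E)\pm m_\pm s(x_1,0,E)\bigr)+O(\eta\,n_\pm wP_*).
\end{equation}

The functions $e^{-Ex_2}c$ and $e^{-Ex_2}s$ are entire in $E$ and real on the real axis. Their majorants from \eqref{H} change by a bounded factor on the disc around $\mu$ of radius $\ell=(1+|x_1|)^{-2}(1+|x_2|)^{-1}$. By Cauchy's estimate, their imaginary parts are at most these majorants times
\[
C\min(1,\eta/\ell)\le C(\eta/\ell)^\delta,\qquad\delta=\sigma/5 .
\]
Here $\ell^{-\delta}\in L^2(\rho\,dx)$. Apply the real operator $(I-SU_2)^{-1}$ to \eqref{S}. For fixed $x$, the functions $F_\pm=\Phi_\pm(x,\cdot)$ then satisfy
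\begin{equation}\label{glue}
\bigl|F_\pm-(A_0\pm m_\pm A_1)\bigr|\le C\eta^\delta n_\pm e^{-\mu x_2},\qquad |A_0|+\kk|A_1|\le Ce^{-\mu x_2}.
\end{equation}
The functions $A_0(E)$ and $A_1(E)$ are \emph{real} and are \emph{the same for both signs}. They are the images of the real parts of $e^{-Ex_2}c$ and $e^{-Ex_2}s$. In the same way
\begin{equation}\label{glue*}
\Psi_\pm(x',E)=g\bigl[A_0^*\mp m_\mp A_1^*+O(\eta^\delta n_\mp e^{\mu x_2'})\bigr],
\end{equation}
with real $A_0^*,A_1^*$ and $|A_0^*|+\kk|A_1^*|\le Ce^{\mu x_2'}$.

Condition \eqref{glue} does not involve $u_2$. In case (B) and for $\mu>0$, it is the Riemann--Hilbert relation of the unperturbed one-dimensional problem. At an eigenvalue it says that the limits of $F_+$ and $F_-$ agree. This extends the observation of \cite{BPPP} that the norming constant is not changed by the perturbation.

We can now state the \textbf{Inverse problem}. Given $m_\pm$, $r_\pm$ and a point $x$, find functions $F_\pm$, continuous in $\C_+$, such that:
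\begin{itemize}
\item[(i)] $\partial F_\pm/\partial\bar E=r_\pm\overline{F_\pm}$ in $\C_+$;
\item[(ii)] $F_\pm$ extend continuously, with real values, to some half-line $E<\mu_*$;
\item[(iii)] $|F_\pm|\le Cn_\pm P_\pm(x)$, and $e^{Ex_2\mp ikx_1}F_\pm\to1$ as $E\to\infty$, $\arg E\ge\pi/4$;
\item[(iv)] for every $\mu_1$, \eqref{glue} holds in a half-strip $\mu\ge\mu_1$, $0<\eta<\eta_0$, with some real $A_0,A_1$ and some $C,\delta>0$.
\end{itemize}
We have shown that $\Phi_\pm(x,\cdot)$ is a solution. Let $F_\pm$ be another one, put $D_\pm=F_\pm-\Phi_\pm(x,\cdot)$, and take $\mu_*\le-1$. We prove in four steps that $D_\pm=0$. The method is a form of Hirota's bilinear identity. Constants may depend on the fixed point $x$.

\smallskip
\emph{Step 1: the two signs give the same integral.} By \eqref{dbar}, the $\bar E$-derivative of $D_\pm\Psi_\pm$ is $r_\pm\overline{D_\pm}\Psi_\pm-\bar r_\pm D_\pm\overline{\Psi_\pm}$, which is purely imaginary. So the real forms
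\[
\Omega_\pm=\frac1\pi\im\bigl[D_\pm(E)\Psi_\pm(x',E)\,dE\bigr]
\]
are closed in $\C_+$. They vanish along the half-line $E<\mu_*$, and
\begin{equation}\label{DP}
|D_\pm\Psi_\pm(x')|\le C\Lambda\,w(x_1')\,e^{-\mu t\mp\kappa\xi}.
\end{equation}
For $t>0$, let $K_\pm(x')$ be the integral of $\Omega_\pm$ along a path that starts on this half-line and ends as a ray in $\C_+$ with direction in $[0,\pi/4]$. By \eqref{DP} and \eqref{Lam} the integral converges and does not depend on the path.

Choose the path that goes from $\mu_1<\mu_*$ up to $\mu_1+i\eta$ and then horizontally to $+\infty$. On the horizontal part, \eqref{glue} for $D_\pm$ and \eqref{glue*} give
\[
D_+\Psi_+-D_-\Psi_-=g\,(m_++m_-)(A_1A_0^*-A_0A_1^*)+O(\eta^\delta\Lambda e^{-\mu t}).
\]
The first term is real, because $g(m_++m_-)=-1$. By \eqref{Lam}, the second term contributes $O(\eta^\delta\log(2/\eta))$ to the integral. The vertical part contributes $O(\eta)$. Letting $\eta\to0$, we get $K_+=K_-=:K$.

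\smallskip
\emph{Step 2: $K=0$.} The function $K(x')$ solves $\LL^{\rm d}K=0$ for $t>0$, which is a forward heat equation in $t$. We may use the sign of $\xi$ as the sign in \eqref{DP}. This gives $|K|\le Cw(x_1')$, locally uniformly in $t>0$.

For small $t$ take the path $E=-1/t+le^{i\pi/4}$, $l\ge0$. On it $\arg E\ge\pi/4$, $|E|\ge\gamma/t$ and $\kappa\ge\gamma|k|$. By (iii) and \eqref{norm}, the constant in \eqref{DP} is $o(1)$ on this path as $t\to0$. Since $w(x_1')\le Ce^{3|\xi|}$,
\[
\int|K|\,dx_1'\le o(1)\int\frac{e^{-\mu t}}{|k|(\kappa-3)}\,|dE|=o(1),\qquad t\to0 .
\]
The Cauchy problem has a unique solution of exponential growth, and its $L^1$ norm grows at most like $e^{Ct}$. Hence $K=0$ for all $t>0$.

\smallskip
\emph{Step 3: $D_+$ vanishes on the half-line.} Fix $E_0<\mu_*$. For $x_1'<x_1$ put
\[
J(x')=\int_{E_0}^{E_0+i\infty}\Omega_+=\frac1\pi\re\int_0^\infty D_+(E)\Psi_+(x',E)\,d\eta,\qquad E=E_0+i\eta .
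\]
The factor $e^{-\kappa\xi}$ in \eqref{DP} lets us rotate the ray. For $t>0$ we turn it to the right and obtain $K$. For $t\le0$ we turn it onto the half-line. Thus
\begin{equation}\label{J}
J(x')=0\qquad\text{whenever }x_1'<x_1 .
\end{equation}

Let $\zeta$ be a real even Schwartz function with $\zeta(0)=1$ whose Fourier transform is supported in $[-1,1]$. Then
\[
\hat\zeta_\varepsilon(\tau)=\frac1{2\pi}\int\zeta(\varepsilon x_2')e^{i\tau x_2'}dx_2'
\]
is a real even approximate identity supported in $[-\varepsilon,\varepsilon]$. Multiply \eqref{J} by $\zeta(\varepsilon x_2')e^{-E_0x_2'}$, integrate over $x_2'$, and insert the second equation \eqref{IE}. Its free term contributes
\[
2\re\int_0^\infty D_+\,g\,f_-(x_1')\,\hat\zeta_\varepsilon(\eta)\,d\eta\ \longrightarrow\ D_+(E_0)g(E_0)f_-(x_1',E_0)
\]
as $\varepsilon\to0$. In the integral term, \eqref{G1} gives
\[
\int G_{1,+}(z,x',E)\zeta(\varepsilon x_2')e^{-E_0x_2'}dx_2'=-\int e^{-E'z_2}N_+(z_1,x_1',\tau)\,\hat\zeta_\varepsilon(\tau)\,d\tau .
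\]
For each $\eta>0$ this tends to $-e^{-E_0z_2}V_+(z_1,x_1',E_0)$.

By \eqref{H} and \eqref{Rb}, $|N_+|\le Cw(z_1)w(x_1')e^{-\kappa(z_1-x_1')}$ for all $\tau$. With \eqref{DP}, the integrand in the variables $(z,\eta)$ is then dominated by $Cw(x_1')\rho(z)e^{-\kappa\xi}$, which is integrable. Passing to the limit, we obtain
\[
D_+(E_0)g(E_0)f_-(x_1',E_0)=\int J(z)\,u_2(z)\,e^{-E_0z_2}\,V_+(z_1,x_1',E_0)\,dz .
\]
The kernel $V_+$ is supported in $z_1\le x_1'<x_1$, where $J=0$ by \eqref{J}. So the right side vanishes. Since $gf_-\ne0$ at $E_0$ by \eqref{atk}, we conclude that $D_+(E_0)=0$.

\smallskip
\emph{Step 4: continuation.} Extend $D_+$ by zero across the half-line into the lower half-plane. The extension is continuous. By \eqref{bd} and \eqref{Lam} it satisfies $|\partial D_+/\partial\bar E|\le C|D_+|$ locally. By the similarity principle \cite{Ve}, such a function is locally a holomorphic function times a nonvanishing continuous factor. Hence $D_+\equiv0$. The reflection $x_1\to-x_1$ gives $D_-\equiv0$.

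\smallskip
Finally, by the result of \cite{An} quoted in Sec.~2, the zeros of $\Phi_\pm(\cdot,E)$ form a set without interior points. We have arrived at the main result.

\begin{theorem}\label{T3}
Let the potential \eqref{pot} satisfy \textup{(A)} or \textup{(B)}, with $u_2$ of any size. For every $x$, the problem \textup{(i)--(iv)} with its data $m_\pm,r_\pm$ has exactly one solution, namely $F_\pm=\Phi_\pm(x,\cdot)$. For any $E\in\C_+$ the potential is given, on a dense set of points $x$, by
\begin{equation}
u=\frac{(\partial_{x_1}^2-\partial_{x_2})F_+}{F_+}.
\end{equation}
In particular, two potentials that each satisfy \textup{(A)} or \textup{(B)} and have the same $m_\pm$ and $r_\pm$ coincide.
\end{theorem}

\section{Conclusion}

The scheme of \cite{BPPP} requires neither a small perturbation nor a soliton background. The maximum principle \eqref{max} excludes exceptional points and gives the inequality \eqref{pos}. The Green's function \eqref{G1} makes sense for any bounded one-dimensional potential, and the single condition \eqref{glue} accounts for all types of its spectrum. For $u_1=0$, Theorem~\ref{T1} rules out the exceptional points left possible in \cite{Gr97,Chen}. For $u_2=0$, Theorem~\ref{T3} reduces to the Borg--Marchenko uniqueness theorem for bounded potentials on the line.

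Several questions are not settled here. Theorem~\ref{T3} inverts the transform on its range, but does not describe that range. In particular, the problem posed in \cite{BPPP}, whether prescribed data with the singularity \eqref{sing} yield a rapidly decaying $u_2$, is not answered. We have not treated the KPII evolution, under which the decay conditions need not be preserved. Nor do we know whether the exponential factor in (A) can be removed for a general background.

For backgrounds with several rays, such as those of \cite{BPP,Wu}, Proposition~\ref{P1} and its consequence for the extended resolvent apply as they stand. To extend Theorem~\ref{T1} to them by this method, one needs a decay estimate of the type \eqref{L4} for their Green's functions.

\end{document}
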